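# Decidability across the semantic diamond of state and control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaber and Murawski gave trace models for four classes of contexts, which have general or only ground store, and do or do not have call/cc. For each model and every interface type, we determine whether equivalence is decidable for finitary programs with Boolean references and call/cc. For the strongest contexts it always is, as Bunting and Murawski showed. For each of the other three classes we give a simple condition on the type: the problem is decidable when the condition holds and $\Pi^0_1$-complete when it fails.

In particular, we classify contextual equivalence completely for finitary ML with Boolean references and call/cc. It is undecidable already at $\mathrm{Unit}\to\mathrm{Unit}\to\mathrm{Unit}$, although it becomes decidable there if call/cc is removed from the language or if contexts may store functions. We also show that equivalence of control-free finitary programs is undecidable for contexts with general references and no control.

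## 1 Introduction

Contextual equivalence is undecidable in general, and much work has gone into finding the fragments where it can be decided. The usual setting is *finitary*: base types are finite and there is no recursion. The difficulty then comes from the context, which can call the program arbitrarily often and make it allocate arbitrarily many references. Game semantics turns the question into one about languages of interactions [8]. For Idealized Algol this led to a complete classification of the decidable types [15]. For call-by-value languages with local state the picture is less regular, and it has been assembled fragment by fragment [14, 9, 5, 6].

The answer also depends on what contexts can do. Jaber and Murawski [10] considered a "semantic diamond" of four context languages. HOSC has general references and call/cc, GOSC restricts it to ground store, HOS removes control, and GOS makes both restrictions. Each language has a trace model. Ground store corresponds to a *visibility* condition on the environment, and absence of control to a *bracketing* condition. Bunting and Murawski [4] used the HOSC model to prove that equivalence of finitary programs with first-order references and control is decidable at all types.

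We settle the other three corners for these programs. The answer is phrased in terms of the *arena* of the interface. This is the finite tree of possible calls (questions) and returns (answers) by the program P and the environment O.

**Theorem 1 (Classification).** *Fix a boundary $\Gamma\vdash\tau$ and a context language. Approximation and equivalence of finitary programs are decidable if the condition below holds, and $\Pi^0_1$-complete otherwise. This is so whether tests observe errors or termination.*

| Contexts | Condition on the arena |
|---|---|
| HOSC | none [4] |
| GOSC | the height is at most 4 |
| HOS | there is no P-question, or there is no O-question |
| GOS | no O-question lies below another O-question |

The relations in the theorem are those captured by the four trace models, in which a test evaluates the program once. For HOSC and GOSC they are exactly the contextual ones. For HOS and GOS, see Remark 3.

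Decidability is not monotone in the power of contexts, as the following cases show ($1$ stands for Unit).

| Boundary | HOSC | GOSC | HOS | GOS |
|---|---|---|---|---|
| $\vdash 1\to1\to1$ | decidable | undecidable | decidable | undecidable |
| $\vdash(1\to1)\to1$ | decidable | decidable | undecidable | decidable |
| $f:1\to1\to1\to1\vdash1$ | decidable | undecidable | decidable | decidable |

The positive results under visibility rest on a locality property. The heap is unbounded, but only a bounded part of it can be reached without abandoning newer parts for good. The negative results come from the restrictions on O themselves. A program can use visibility or bracketing as a data structure that the environment is obliged to maintain on its behalf.

## 2 Finitary FOSC

### 2.1 Programs and tests

The language FOSC is the following finitary fragment of GOSC, evaluated by value from left to right.

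$$\sigma,\tau ::= \mathrm{Unit}\mid\mathrm{Bool}\mid\mathrm{ref\,Bool}\mid\sigma\times\tau\mid\sigma\to\tau\mid\mathrm{cont}\,\tau$$

$$\begin{aligned}M,N ::={}& ()\mid\mathbf{tt}\mid\mathbf{ff}\mid x\mid\langle M,N\rangle\mid\pi_iM\mid\lambda x.M\mid MN\mid\mathrm{if}\ M\ N_1\ N_2\mid\Omega\\ &\mid\mathrm{ref}\,M\mid{!M}\mid M:=N\mid M=N\mid\mathrm{callcc}(x.M)\mid\mathrm{throw}\ M\ \mathrm{to}\ N\end{aligned}$$

Here $\Omega$ diverges at any type and $=$ compares locations. There is no recursion or iteration. A *program* is a term $\Gamma\vdash M:\tau$ whose *boundary* $\Gamma\vdash\tau$ uses only Unit, Bool, $\times$ and $\to$. Its subterms may have any type.

Let $\mathbf x\in\{\mathrm{HOSC},\mathrm{GOSC},\mathrm{HOS},\mathrm{GOS}\}$. An $\mathbf x$-*test* consists of a heap, a closing substitution and an evaluation context, all written in $\mathbf x$. Tests need not be finitary. We write $M_1\lesssim^{\mathbf x}_{ter}M_2$ if every $\mathbf x$-test that terminates with $M_1$ terminates with $M_2$. The relation $\lesssim^{\mathbf x}_{err}$ observes instead whether a distinguished free variable $err$ of the test is called. These are the CIU preorders of [10]. Equivalence is approximation in both directions.

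### 2.2 Traces

We recall the models of [10]. There are typed *function names* and *continuation names*. An *abstract value* $A$ is built from $()$, Booleans, pairs and distinct function names. A *move* is either a question $f(A,c)$ *on* a function name $f$, or an answer $c(A)$ *on* a continuation name $c$. It *introduces* the names between its brackets, which must be fresh.

A *trace* starts with an initial O-move, which introduces abstract values $\rho$ for $\Gamma$ and a continuation name $c_0:\tau$. Then P and O alternate, each playing on a name introduced by the other. We speak of P-names and O-names according to who introduced them, and consider only traces that end in a P-move.

A program runs on *states* $(N,c)$ together with a heap, starting from $(M\{\rho\},c_0)$. In state $(K[\mathrm{callcc}(x.N)],c)$, the variable $x$ is bound to $\mathrm{cont}(K,c)$. Throwing $V$ to that value leads to $(K[V],c)$. Moves arise as follows.

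- In state $(V,c)$, P answers on $c$.
- In state $(K[fV],c)$, P asks a question on $f$. The *closure* of the new continuation name is $(K,c)$.
- In both cases P sends $V$ with its function components replaced by fresh names. Those components are the closures of the names.
- An O-question $g(A,c')$ resumes the program at $(WA,c')$, where $W$ is the closure of $g$. An O-answer $k(A)$ resumes it at $(K[A],c)$, where $(K,c)$ is the closure of $k$.

Two quantities are maintained along a trace: a set of P-names called the *view*, and the *top*, which is a continuation name or $\bot$. For an O-name $u$, let $\mathit{view}(u)$ and $\mathit{top}(u)$ be their values just before the move that introduced $u$. For initial names these are $\emptyset$ and $\bot$. After a P-move on $u$ that introduces the set of names $N$:

- the view becomes $\mathit{view}(u)\cup N$;
- the top becomes the new continuation name if the move is a question, and $\mathit{top}(u)$ if it is an answer.

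A trace is *visible* if O always plays on a name in the view. It is *bracketed* if O answers only on the top. It is *complete* if its final top is $\bot$. The set $\mathrm{Tr}_{\mathbf x}(M)$ consists of all traces of $M$ for HOSC, the visible ones for GOSC, the bracketed ones for HOS, and those with both properties for GOS.

**Theorem 2 ([10], Sections 3–6).** *For programs $M_1,M_2$, we have $M_1\lesssim^{\mathbf x}_{err}M_2$ iff $\mathrm{Tr}_{\mathbf x}(M_1)\subseteq\mathrm{Tr}_{\mathbf x}(M_2)$. For HOSC and GOSC, the same inclusion characterises $\lesssim^{\mathbf x}_{ter}$. For HOS and GOS, $M_1\lesssim^{\mathbf x}_{ter}M_2$ iff every complete trace in $\mathrm{Tr}_{\mathbf x}(M_1)$ belongs to $\mathrm{Tr}_{\mathbf x}(M_2)$.*

**Remark 3.** If the programs belong to the language $\mathbf x$, the CIU lemma [10, 20] identifies $\lesssim^{\mathbf x}$ with approximation in all $\mathbf x$-contexts. This covers HOSC and GOSC, and all four languages when the programs are control-free. The lemma is stated in [10] for the remaining cases too, but we do not rely on it there. A context that evaluates its hole twice makes one copy of the program part of the environment of the other, and that environment is no longer written in $\mathbf x$.

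### 2.3 Arenas

The *arena* of a boundary is the finite tree of its kinds of moves. The root, at depth 0, is the initial move, and it counts as neither a question nor an answer. Each node has one child for each name it introduces, namely the move on that name.

- The root introduces the function components of $\Gamma$ and a continuation of type $\tau$.
- A question on $\sigma\to\sigma'$ introduces the function components of $\sigma$ and a continuation of type $\sigma'$.
- An answer on a continuation of type $\sigma$ introduces the function components of $\sigma$.

O-moves have even depth. The *height* is the greatest depth of a node. For example, $\vdash(1\to1)\to1$ has height 4, and $\vdash1\to1\to1$ has height 5.

### 2.4 Steps

A *step* of a trace is an O-move, the computation it triggers, and P's response. The initial move gives the root step. The *parent* of any other step is the step that introduced the name on which its O-move is played. The *branch* of a step consists of the step and its ancestors. This tree depends only on the trace.

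**Lemma 4 (Scope).** *Every O-name or location in a state of a step was introduced or allocated on its branch. In particular, so was the name on which the step responds.*

*Proof.* By induction on the trace. A step starts from a closure made by its parent and the names in its O-move. Reduction adds only newly allocated locations, because the heap holds only Booleans. ∎

**Lemma 5 (Bound).** *From a program one can compute a number $D$ with the following properties. In every interaction the tree of steps has depth at most $D$, all states have size at most $D$, and each O-move leads to a response or to $\Omega$ within $D$ reductions.*

This is a normalisation argument, given in the Appendix.

To compare $M_1$ with $M_2$, we run them side by side on a trace of $M_1$, keeping two closures for each P-name. We raise a *flag* at the first step where $M_2$ fails to give the response of $M_1$, and ignore $M_2$ from then on. A *witness* is a trace in $\mathrm{Tr}_{\mathbf x}(M_1)$ that raises the flag and, when Theorem 2 asks for it, is complete. Approximation holds iff there is no witness.

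Take $D$ large enough for both programs. The effect of a step can be computed from the closures and heap values on its branch. So being a witness is decidable, and all the problems in Theorem 1 lie in $\Pi^0_1$.

## 3 HOSC[FOSC]

HOSC tests leave O unconstrained. The following result is due to Bunting and Murawski [4]. We include a short proof because we need the version for approximation.

**Theorem 6.** *The relations $\lesssim^{\mathrm{HOSC}}_{err}$ and $\lesssim^{\mathrm{HOSC}}_{ter}$ are decidable at every boundary.*

*Proof.* Represent a run by its tree of steps. Label each step with its closures and the current values of the locations it allocated, and record the flag at the root. By Lemma 4, names and locations in a label can be specified by their position on the branch. By Lemma 5, there are finitely many labels and the depth is at most $D$. A transition reads and updates one branch and adds a leaf to it.

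Order these trees by injective maps that preserve the root, parents and labels. This is a well-quasi-order, by Higman's lemma and induction on depth. Any transition of a tree can be mimicked in a larger tree.

Suppose a transition leads from $S$ to a tree above $T$. It still does so if we restrict $S$ to the branch used and the nodes needed to embed $T$. Hence the minimal such $S$ have at most $|T|+D+1$ nodes and can be computed. The trees with a raised flag form an upward-closed set, so its reachability is decidable by backward search in a well-structured transition system [1, 7]. ∎

## 4 GOSC[FOSC]

GOSC tests give visible traces. We first prove a decidability criterion and then an undecidability criterion. Both will be used again for GOS.

### 4.1 Bounded fronts

Write $V_e$ for the view after the step $e$. The *address* of $e$ is the word over $\{\mathsf a,\mathsf q\}$ that records, along its branch and omitting the root, whether each O-move is an answer or a question. We order addresses lexicographically, with $\mathsf a<\mathsf q$ and with proper prefixes smaller. There are fewer than $2^{D+1}$ addresses.

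Suppose the P-names are divided, according to their place in the arena, into *strong* and *weak* names, and every weak name is a continuation name. A step then introduces at most one weak name. Consider the following conditions on a trace.

- **(S1)** In each view, the steps that introduced its strong names lie on one branch. The last of them is called the *anchor* of the view.
- **(S2)** An O-move on a weak name introduced by step $p$ either introduces no name or is played in the view $V_p$.
- **(S3)** If the O-move of step $e$ is on a strong name, the anchor of the view in which it is played has a smaller address than $e$.

**Proposition 7.** *Consider either all visible traces of $M_1$, or only those in which O plays on no weak name other than the newest in the view. Suppose they satisfy (S1)–(S3). Then it is decidable whether one of them raises the flag. It is also decidable whether one raises the flag and ends in a view without weak names.*

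*Proof.* **Fronts.** Link each step to its parent. If its O-move is on a strong name, link it also to the anchor of the view in which that move was played. The *front* $F(e)$ is the set of steps reachable from $e$ by links, including $e$. Each step has at most two links, and links decrease addresses by (S3). Hence $|F(e)|\le 2^{2^{D+1}}$.

We prove two claims by simultaneous induction on the trace.

(a) If step $d$ introduces the O-name $u$, the strong names in $\mathit{view}(u)$ were introduced in $F(d)$.

(b) The strong names in $V_e$ were introduced in $F(e)$.

Claim (a) is trivial for the root. If the O-move of $d$ is on a strong name, it follows from (S1) and the link to the anchor. If the move is on a weak name, it follows from (S2) and (b) for the parent of $d$. For (b), we have $V_e=\mathit{view}(u)\cup N$, where $e$ introduces $N$. By Lemma 4, $u$ was introduced on the branch of $e$, so (a) applies.

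It follows that fronts evolve locally.

(c) If $e'$ immediately follows $e$ and plays on a strong name, then $F(e')\subseteq F(e)\cup\{e'\}$. If $e'$ plays on a weak name introduced by $p$, then $F(e')=F(p)\cup\{e'\}$.

**Scenes.** The *pointer* of a view is its newest weak name, or $\bot$ if it has none. The *summary* of a view consists of its strong names and its pointer. If a response on $u$ introduces the weak name $k$, let $\mathit{pred}(k)$ be the pointer of $\mathit{view}(u)$. By induction, the weak names in a view are exactly its pointer and the iterated predecessors of that pointer, excluding $\bot$.

The *scene* of $e$ consists of:

- the steps in $F(e)$, with their links, their closures and the current values of their locations;
- the summary of $\mathit{view}(u)$ for each O-name $u$ they introduced;
- the summary of $V_e$, the name on which $e$ responded, and the flag.

Pointers are only compared for equality. By (a), (b) and Lemma 5, scenes have computably bounded size, so there are finitely many up to renaming. In the first case of (c), the scene of $e'$ is computable from its O-move and the scene of $e$. In the second case it is computable from its O-move and the scene of $p$, with heap values and flag brought up to date. This uses (S2).

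**Search.** Consider the following nondeterministic recursive procedure. It takes the scene of a step $e$, and $k_e$ denotes the weak name introduced by $e$, if there is one.

1. If the flag is raised, accept. For the second question, require also that the pointer of $V_e$ is $\bot$.
2. Do one of the following.
   - Choose an O-move on a strong name in $V_e$, compute the resulting step, call the procedure on its scene, and let $k$ be the result.
   - Let $k$ be the pointer of $V_e$, provided it is not $\bot$.
3. While $k=k_e$, do one of the following.
   - Choose an O-move on $k_e$, compute the resulting step, call the procedure on its scene, and let $k$ be the result.
   - If O may use older weak names, let $k$ be $\mathit{pred}(k_e)$, provided it is not $\bot$.
4. Return $k$.

An execution blocks if $M_1$ does not respond. On return, the flag and the values of the locations shared with the caller are copied back. The first call is on the scene of a root step.

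By (c), a call and its subcalls touch only the locations of its scene and locations allocated later. Copying values back therefore keeps the heap exact. Every pointer in the scene of a callee is either its own weak name or a pointer in the scene of its caller. So every pointer other than $\bot$ belongs to an active call, and a returned name always occurs in the caller's scene.

Thus O can play on a permitted weak name $k$ precisely by returning to the call that introduced $k$, following predecessors where allowed. Moves on strong names are covered by line 2. Executions of the procedure consequently generate exactly the traces under consideration.

Each call stores a scene and, during a subcall, the correspondence between its names and locations and those of the callee. This is a finite amount of data. The procedure is therefore a pushdown system, and acceptance is decidable [19]. ∎

**Theorem 8.** *If the arena has height at most 4, then $\lesssim^{\mathrm{GOSC}}_{err}$ and $\lesssim^{\mathrm{GOSC}}_{ter}$ are decidable.*

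*Proof.* Call a P-name strong if it is introduced at depth 1, and weak otherwise. A move on a weak name has depth 4, so it introduces no name. It is therefore an answer, and (S2) holds.

A P-move at depth 1 is on an initial name, so it resets the view. Other P-moves add no strong name to the view they restore. Hence the strong names in a view all come from a single step, which gives (S1). That step is the parent of any step played on one of these names, which gives (S3). Apply Proposition 7. ∎

### 4.2 Budget machines and scripts

Let $\mathcal M$ be a Minsky machine with counters $x_1,x_2$. It starts with both counters at zero and clears them before halting. Whether such a machine halts is $\Sigma^0_1$-complete [13].

Its *budget machine* has a third counter $x_0$ and a stack. It has no zero tests, but it can reset $x_1$ and $x_2$. Decrementing a zero counter blocks. The machine runs in three phases.

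1. Repeat $\mathit{push};\mathit{inc}_0$ one or more times.
2. Simulate $\mathcal M$ until it halts. An increment of $x_i$ becomes $\mathit{dec}_0;\mathit{inc}_i$. A test-and-decrement becomes a free choice between $\mathit{dec}_i;\mathit{inc}_0$ for the nonzero branch and $\mathit{reset}_i$ for the zero branch.
3. Repeat $\mathit{dec}_0;\mathit{pop}$. *Succeed* on popping the first element pushed.

**Lemma 9.** *The budget machine can succeed iff $\mathcal M$ halts.*

*Proof.* If $\mathcal M$ halts, choose the number $n\ge1$ of pushes to bound $x_1+x_2$ on its run, and simulate that run faithfully. Conversely, success after $n$ pushes requires $x_0\ge n$ at the end of phase 2. The sum $x_0+x_1+x_2$ starts that phase at $n$. Each simulated instruction preserves it, except that a reset of a nonzero counter lowers it. So every reset was applied to zero, and the simulation was faithful. ∎

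We describe programs by *scripts*. A script allocates, tests and updates Boolean references, and ends either in $\Omega$ or in a P-move on an O-name in scope. Such a move may attach another script, a *handler*, to one name it introduces. The handler runs whenever O plays on that name. All other new names are *inert*, meaning that their handler is $\Omega$. Ground components of P-moves are $()$ or $\mathbf{ff}$.

Scripts are programs. We capture $c_0$ by an initial callcc. A function with handler $H$ is $\lambda y.\mathrm{callcc}(c.H)$. A move on a continuation $u$ is $\mathrm{throw}\ V\ \mathrm{to}\ u$. A move on a function $u$ is $\mathrm{let}\ y=uV\ \mathrm{in}\ H$, where $H$ is the handler of the new continuation name. Scripts never return, so they can be given any type.

Each of our scripts keeps a finite *controller* in references allocated at the start. The controller records which O-moves are expected next, and a handler diverges if its move is not expected. Finite local data, which we call *cells*, are also coded in Boolean references.

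P can *walk* from an O-name $u$ down any path of the arena below it. It plays on $u$, waits for O to play the next move of the path, plays on the appropriate name introduced by that move, and so on. Each intermediate handler has its own single-use reference, and all other handlers diverge during the walk. O therefore has only one name on which it can obtain a response. That name has just been introduced, so playing on it respects both visibility and bracketing. A walk adds only inert or used-up names to $\mathit{view}(u)$. We disregard such names when describing views.

### 4.3 Undecidability

**Proposition 10.** *Suppose the arena contains non-root O-moves $\alpha$ and $\beta$ such that $\beta$ lies strictly below $\alpha$ and introduces a name. From $\mathcal M$ one can compute programs $M_1,M_2$ with the following properties.*

1. *If $\mathcal M$ does not halt, then $\mathrm{Tr}_{\mathrm{GOSC}}(M_1)=\mathrm{Tr}_{\mathrm{GOSC}}(M_2)$.*
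2. *If $\mathcal M$ halts, then $M_1$ has a complete visible trace that $M_2$ does not have. This trace is also bracketed if $\alpha$ and $\beta$ are questions.*

*Proof.* Both programs simulate the budget machine. On success $M_1$ answers on $c_0$, which makes the trace complete, while $M_2$ diverges. They are otherwise identical. By Lemma 9, it suffices to show that a visible interaction can reach success iff the budget machine can succeed, and that the interaction can be bracketed when $\alpha$ and $\beta$ are questions.

**Primitives.** The program first walks to the parent of $\alpha$ and introduces a name $r$ on which $\alpha$ is played. Later it introduces *objects* and *links*, which are names on which $\beta$ is played. Each has a cell. When O plays $\beta$, we write $c$ for a fixed one of the names it introduces. There are four interactions, where $V$ denotes the view before the interaction.

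- $\mathsf{create}(s)$. O plays on $r$. P walks on, if necessary, until it holds an O-name $u$ on which the parent of $\beta$ is played. It plays on $u$, introducing an object $o$ whose cell contains $s$. The view becomes $V\cup\{o\}$. Put $V^o=V$, which is $\mathit{view}(u)$.
- $\mathsf{touch}(s,s')$. O plays on an object whose cell contains $s$. P writes $s'$ there and plays on $c$. The view remains $V$.
- $\mathsf{dive}(s,s',t)$. O plays on an object $o$ whose cell contains $s$. P writes $s'$ there and plays again on the name $u$ used to create $o$. This introduces a link $\ell$ whose cell contains $t$. The view becomes $V^o\cup\{\ell\}$. Put $V^\ell=V$, which is $\mathit{view}(c)$.
- $\mathsf{follow}(t)$. O plays on a link $\ell$ whose cell contains $t$. P writes $\mathit{spent}$ there and plays on the name $c$ of the dive that introduced $\ell$. The view becomes $V^\ell$.

The handler of a link is nested in that of an object, which is nested in that of $r$. No recursion is needed. The name $r$ belongs to all these views.

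The controller starts with $\mathsf{create}(\mathit{spent})$. The resulting object also belongs to every later view. O resolves each binary choice of the controller by performing either $\mathsf{create}(\mathit{spent})$ or $\mathsf{touch}(\mathit{spent},\mathit{spent})$.

**Simulation.** O first performs $\mathsf{create}(\mathit{off})$ any number of times, and then $\mathsf{create}(\mathit{base})$ any number of times. At the start of phase 2, the controller requires $\mathsf{create}(\mathit{mark}_1)$ and $\mathsf{create}(\mathit{mark}_2)$. The operations are as follows, with $i\in\{1,2\}$.

| Operation | Interactions |
|---|---|
| $\mathit{inc}_0$ | $\mathsf{touch}(\mathit{off},\mathit{on})$ |
| $\mathit{dec}_0$ | $\mathsf{touch}(\mathit{on},\mathit{off})$ |
| $\mathit{push}$ | $\mathsf{dive}(\mathit{base},\mathit{base},t)$, with $t=\mathit{first}$ the first time and $t=\mathit{later}$ afterwards |
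| $\mathit{pop}$ | $\mathsf{follow}(\mathit{later})$, or $\mathsf{follow}(\mathit{first})$ with success in place of its response |
| $\mathit{inc}_i$ | $\mathsf{create}(\mathit{token}_i)$ |
| $\mathit{reset}_i$ | $\mathsf{touch}(\mathit{mark}_i,\mathit{spent})$; $\mathsf{create}(\mathit{mark}_i)$ |
| $\mathit{dec}_i$ | $\mathsf{dive}(\mathit{token}_i,\mathit{spent},\mathit{probe})$; $\mathsf{touch}(\mathit{mark}_i,\mathit{mark}_i)$; $\mathsf{follow}(\mathit{probe})$ |

**Visible interactions give runs.** Take $x_0$ to be the number of cells containing $\mathit{on}$.

In phase 2, the only link containing $\mathit{probe}$ is the one made by the current decrement. So each completed decrement restores the view from before it. Between operations, the view is therefore the view at the end of phase 1 together with all objects created since. Exactly one object contains $\mathit{mark}_i$. Take $x_i$ to be the number of objects that contain $\mathit{token}_i$ and were created after this marker.

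Increments and resets have the intended effect. After a dive at a token $o$, the marker is visible iff it belongs to $V^o$, that is, iff it was created before $o$. So $\mathit{dec}_i$ can be completed exactly when O chooses a token counted by $x_i$.

Let $\ell_1,\dots,\ell_n$ be the links made by the pushes. All bases were created before any link. Hence, after the $j$th push, $\ell_j$ is the only link in the view. For $j>1$, the only link in $V^{\ell_j}$ is $\ell_{j-1}$. Phase 3 must therefore follow $\ell_n,\dots,\ell_1$ in this order, and success takes exactly $n$ pops.

**Runs give visible interactions.** Given a successful run with $n$ pushes, O creates $n$ objects containing $\mathit{off}$ and then $n$ bases. It dives at the bases from newest to oldest. The older bases and the objects for $x_0$ remain visible, and $x_0$ never exceeds $n$. So O can carry out every operation of the run. Outside walks it plays only $\alpha$ and $\beta$, so the trace is bracketed if these are questions. ∎

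**Corollary 11 (GOSC Classification).** *Contextual approximation and equivalence of finitary programs in GOSC are decidable if the arena has height at most 4, and $\Pi^0_1$-complete otherwise.*

*Proof.* Use Theorem 8 and Remark 3. If there is a path of length 5, apply Proposition 10 to its moves at depths 2 and 4. ∎

**Example 12.** At $\vdash1\to1\to1$, writing P-moves with a bar and omitting the initial move, consider

$$\bar c_0(r)\quad r((),u_1)\quad\bar u_1(o_1)\quad r((),u_2)\quad\bar u_2(o_2)\quad o_1((),c)\quad\bar u_1(\ell).$$

The last move is a dive: P throws to $u_1$, which it has already answered. The view shrinks from $\{r,o_1,o_2\}$ to $\{r,\ell\}$. The moves $\ell((),c')\ \bar c(())$ then restore it. Without call/cc the program cannot answer $u_1$ twice, and equivalence at this type is decidable [5]. With general store the context can remember $o_2$, and Theorem 6 applies.

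## 5 HOS[FOSC]

HOS tests give bracketed traces. O can now call any function it has ever received, while the order of its answers provides a stack.

**Theorem 13 (HOS Classification).** *Approximation and equivalence under HOS tests are decidable if the arena has no P-question or no O-question, and $\Pi^0_1$-complete otherwise.*

*Proof.* If there is no P-question, O never answers and the top is always $\bot$. All traces are then bracketed and complete, so Theorem 6 applies.

If there is no O-question, O plays only on the top, which is visible by Lemma 15 below. Then $\mathrm{Tr}_{\mathrm{HOS}}=\mathrm{Tr}_{\mathrm{GOS}}$, and Theorem 17 applies. Neither of those results depends on this section.

Suppose both kinds of question occur. As in Proposition 10, we build two programs that differ only on success of the budget machine.

**Setup.** By two successive walks from the initial names, P obtains a function O-name $f$ and an O-name $u$ such that playing on $u$ introduces a function name. To *publish* a handler is to play on $u$ and attach the handler to that function name. P publishes a function $r$, and O may then repeat two kinds of call.

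- On a call to $r$, P allocates a cell containing $\mathit{fresh}$ and publishes a *group* that owns it.
- On a call to a group, P allocates a cell containing $\mathit{off}$ and publishes a *bead*. The bead has access to its own cell and to that of its group.

Setup ends with the first call to a bead, and nothing is published afterwards.

**Simulation.** Except for pushes and pops, each interaction is a call that P answers at once, which leaves the top unchanged. O resolves binary choices by calling either $r$ or a bead. Each operation below starts with a call to a bead, and $i\in\{0,1,2\}$.

- $\mathit{claim}_i$ requires the group cell to contain $\mathit{fresh}$, and writes $i$ there. The controller starts by claiming a group for each counter.
- $\mathit{inc}_i$ requires the group cell to contain $i$, and changes the bead from $\mathit{off}$ to $\mathit{on}$. The operation $\mathit{dec}_i$ has the same requirement and makes the reverse change.
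- $\mathit{reset}_i$ requires the group cell to contain $i$, and writes $\mathit{spent}$ there. It is followed by $\mathit{claim}_i$.
- $\mathit{push}$ leaves the call unanswered and calls $f$.

Let $c_j$ be the continuation of the call that starts the $j$th push, and let $k_j$ be the continuation that P passes to $f$. A $\mathit{pop}$ is an O-answer on some $k_j$. Its handler succeeds if this was the first push, and otherwise answers on $c_j$.

**Correctness.** Between operations exactly one group cell contains $i$. Take $x_i$ to be the number of its beads that are on. All beads of a fresh group are off, so the counter operations are exact.

After the $j$th push the top is $k_j$, and $\mathit{top}(c_j)=k_{j-1}$ for $j>1$. Bracketing therefore forces the pops to answer $k_n,\dots,k_1$ in this order. So a bracketed interaction that reaches success gives a successful run.

Conversely, take a successful run with $n$ pushes and $m$ resets. O can reproduce it after creating $m+3$ groups of $n$ beads each. Lemma 9 completes the reduction. ∎

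Control was used here only to publish at an arbitrary type and to report success. At a suitable type, ordinary returns suffice.

**Corollary 14.** *Contextual equivalence in HOS is $\Pi^0_1$-complete for control-free finitary programs at $f:1\to1\vdash1\to1\to1\to1$.*

*Proof.* Let $r$ be the value of the program, groups the results of $r$, and beads the results of groups. When $r$ is called to resolve a choice, it returns $\lambda y.\Omega$. On success, $M_1$ returns normally from the call that made the first push. All earlier calls were answered, so this trace is complete. Every answer is now an ordinary return, and callcc is not needed. The proof above and Remark 3 apply. ∎

At this boundary equivalence is decidable when contexts have only ground store and no control [5].

## 6 GOS[FOSC]

GOS tests give traces that are both visible and bracketed. Call an arena *O-strict* if no O-question lies below another. For types without products, this gives the O-strict boundaries of [9].

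**Lemma 15.** *Consider a trace over an O-strict arena. After each P-move, either the top is $\bot$ and the view contains no continuation name, or the view is $V_p$, where $p$ is the step that introduced the top. In the second case the top is the newest continuation name in the view.*

*Proof.* The claim is immediate after a P-question or an answer on $c_0$. Any other P-answer lies directly below an O-question. By O-strictness it introduces no name, so it restores an earlier view and top. Conclude by induction. ∎

**Lemma 16.** *Over an O-strict arena, take function names to be strong and continuation names to be weak. Then all visible bracketed traces satisfy (S1)–(S3).*

*Proof.* Condition (S2) follows from Lemma 15.

For steps $e'$ and $e$, write $e'\prec e$ if $e'$ lies in the subtree of a child of $e$ whose O-move is an answer. This relation is transitive, and it is inherited by the descendants of $e'$. Call an O-name *outer* if the move introducing it is neither an O-question nor below one in the arena. By O-strictness, P can introduce a function name only by playing on an outer name.

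We first show the following by induction.

$(\ast)$ If step $d$ introduces an outer name $u$, then $d\prec e$ for every step $e$ that introduced a function name in $\mathit{view}(u)$.

This is trivial for initial names. Otherwise the O-move of $d$ is an answer, so $d\prec p$ for its parent $p$. By Lemma 15, $\mathit{view}(u)=V_p=\mathit{view}(u')\cup N$, where $p$ responds on $u'$ and introduces $N$. The relation $d\prec p$ accounts for $N$. The name $u'$ is outer and, by Lemma 4, was introduced on the branch of $p$. The induction hypothesis therefore accounts for $\mathit{view}(u')$.

Next we show by induction that the steps which introduced the function names of a view form a $\prec$-chain. Let $V_e=\mathit{view}(u)\cup N$. If $N$ contains no function name, the chain is that of $\mathit{view}(u)$. Otherwise $u$ is outer, and $(\ast)$ and Lemma 4 show that $e$ extends that chain. This proves (S1).

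Finally, let the O-move of $e$ be a question on a name introduced by $p$, and let $w$ be the address of $p$. Then $e$ has address $w\mathsf q$. The anchor of the view is either $p$ or a step $\prec p$, so its address is $w$ or begins with $w\mathsf a$. This proves (S3). ∎

**Theorem 17 (GOS Classification).** *Approximation and equivalence under GOS tests are decidable if the arena is O-strict, and $\Pi^0_1$-complete otherwise.*

*Proof.* Suppose the arena is O-strict. By Lemma 15, a visible trace is bracketed iff O plays on no weak name other than the newest in the view. It is complete iff its final view has no weak name. Lemma 16 and Proposition 7 decide the existence of a witness for both observations.

Otherwise, apply Proposition 10 to an O-question $\alpha$ and an O-question $\beta$ below it. If $\mathcal M$ halts, we obtain a complete, visible and bracketed witness. If it does not, the two programs have the same visible traces. ∎

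Theorems 6, 13 and 17 and Corollary 11 together prove Theorem 1.

## 7 Concluding remarks

**Asymmetry.** The negative half of Theorem 17 also holds for arbitrary GOS contexts. Indeed, when $\mathcal M$ does not halt, the two programs are equivalent in all GOSC contexts. We do not claim that the rest of the HOS and GOS classifications carries over to contexts that evaluate a program with call/cc several times.

**Translations.** Jaber and Murawski suggest studying fully abstract translations between the corners of the diamond. Theorem 1 gives an obstruction in the finitary case. No computable translation of programs and boundaries can preserve and reflect equivalence from GOSC, HOS or GOS testing into HOSC testing.

**Other program languages.** Our positive results apply in particular to control-free programs. Our negative results use call/cc, except for Corollary 14, so we do not classify the control-free case. They remain valid if while-loops are added. The positive results use the bounded depth given by Lemma 5, and loops would require a further argument.

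## 8 Related work

We rely on the models of [10]. The closest algorithmic result is that of Bunting and Murawski [4], who settle the HOSC corner using automata over nested data. To our knowledge, the other three rows of Theorem 1 are new. Their earlier paper [3] derives visibly pushdown automata from operational game semantics for a language with state.

The control-free language RML is the best-studied relative of our GOS case. Murawski [14] proved undecidability at second order. Hopkins, Murawski and Ong [9] proved decidability for O-strict boundaries, and Cotton-Barratt et al. [5, 6] found further decidable and undecidable fragments and a link with extended branching vector addition systems. Those undecidability proofs already use visibility to constrain the environment. Our dives adapt that idea, with a repeated throw in place of a callback. Theorem 17 shows that the O-strict boundaries remain decidable when programs have call/cc, and that they are then the only decidable ones. Murawski and Tzevelekos [16] classify a language with references to references, where undecidability also appears at $1\to1\to1$.

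The budget counter is a standard device for lossy machines [12]. Schmitz and Zetzsche [18] showed that a stack combined with resets makes coverability undecidable, and Lemma 9 is a simple instance of this phenomenon. The search in Proposition 7 uses procedure summaries [19], in the manner of analyses for recursive programs with a bounded visible heap [2]. What is specific to our setting is that the bound follows from the interface type and the order on addresses.

## Appendix: Proof of Lemma 5

Define a heap-free relation $\rightsquigarrow$ on states by two kinds of transition.

1. The usual reductions, except that $!\ell$ may yield either Boolean, assignment yields $()$, and allocation yields any location absent from the state. The term $\Omega$ has no transition.
2. From a state that makes a P-move, a transition to any state in which O can resume the program by playing on a name introduced by that move.

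The states along a branch of steps form a $\rightsquigarrow$-sequence. Up to renaming, there are finitely many initial states and $\rightsquigarrow$ is finitely branching. If it terminates, König's lemma shows that its whole tree is finite. We can then construct that tree and read off $D$.

We prove termination by reducibility [17, 11]. Call a state *safe* if no infinite sequence starts from it. By induction on types, define sets $\mathcal V_\sigma$ of closed values, which may contain names and locations, and sets $\mathcal K_\sigma$ of continuations.

- $\mathcal K_\sigma$ contains the pairs $(K,c)$ such that $(K[V],c)$ is safe for all $V\in\mathcal V_\sigma$.
- For Unit, Bool and ref Bool, $\mathcal V_\sigma$ contains all values.
- $\mathcal V_{\sigma\times\tau}$ contains the pairs with components in $\mathcal V_\sigma$ and $\mathcal V_\tau$.
- $\mathcal V_{\mathrm{cont}\,\sigma}$ contains the values $\mathrm{cont}(K,c)$ with $(K,c)\in\mathcal K_\sigma$.
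- $\mathcal V_{\sigma\to\tau}$ contains the values $W$ such that $(K[WV],c)$ is safe for all $V\in\mathcal V_\sigma$ and $(K,c)\in\mathcal K_\tau$.

**Claim 1.** *For a boundary type $\sigma$, all abstract values of type $\sigma$ belong to $\mathcal V_\sigma$, and $(\bullet,c)\in\mathcal K_\sigma$ for every $c:\sigma$.*

We use induction on $\sigma$. Let $V\in\mathcal V_\sigma$, and let $W:\sigma_1\to\sigma_2$ be a function component of $V$. Every state $(WA,c')$ is safe, by the hypothesis for $\sigma_1$ and $\sigma_2$. These are all the successors of $(V,c)$, which proves the second assertion.

For the first assertion, the only nontrivial case is a name $f:\sigma_1\to\sigma_2$. Take $V\in\mathcal V_{\sigma_1}$ and $(K,c)\in\mathcal K_{\sigma_2}$. A successor of $(K[fV],c)$ either has the form $(K[A],c)$ or applies a function component of $V$. The former is safe because $A\in\mathcal V_{\sigma_2}$. The latter is safe by the preceding observation for $\sigma_1$.

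**Claim 2.** *Let $N:\sigma$ be a term, let $\delta$ map its free variables into the corresponding sets $\mathcal V$, and let $(K,c)\in\mathcal K_\sigma$. Then $(K[N\delta],c)$ is safe.*

We use induction on $N$. Variables, constants and $\Omega$ are immediate. An abstraction belongs to $\mathcal V$, because applying it leads in one transition to a state that is safe by the hypothesis for its body. For $\mathrm{callcc}(x.N')$, we have $\mathrm{cont}(K,c)\in\mathcal V_{\mathrm{cont}\,\sigma}$, so the hypothesis for $N'$ applies to the unique successor.

For the other constructs, apply the hypothesis to the evaluated operands from left to right. This reduces the claim to the case where those operands are values in $\mathcal V$. Pairing, projection, application and throwing then follow from the definitions. A conditional follows from the hypothesis for its branches. Each operation on references yields a value of type Unit, Bool or ref Bool, and all such values are in $\mathcal V$.

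By the two claims, every initial state $(M\{\rho\},c_0)$ is safe. ∎
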